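\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Rsyn}{\mathcal{R}_{\mathsf{syn}}}
\newcommand{\tm}{\mathcal{M}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\post}{\mathsf{post}}
\newcommand{\data}{\mathsf{data}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\synch}{\mathsf{synch}}
\newcommand{\lreset}{\mathsf{reset}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\pass}{\mathsf{pass}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\Head}{\mathsf{Head}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\First}{\mathsf{First}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Len}{\mathsf{Len}}
\newcommand{\nlogspace}{\textup{NLOGSPACE}}
\newcommand{\pspace}{\textup{PSPACE}}
\newcommand{\nexptime}{\textup{NEXPTIME}}
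\newcommand{\ackermann}{\textup{Ackermann}}

\title{Synchronizing Data Words without Binary Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data word synchronizes a register automaton if all runs on it, wherever they
start, end in one and the same configuration. Babari, Quaas and Shirmohammadi
proved that it is $\nexptime$-complete to decide whether a nondeterministic
register automaton has such a word of length at most a given binary number, and
that length-bounded universality is co-$\nexptime$-complete. We give a short,
self-contained proof. The known reductions measure exponential distances with
binary counters. We observe that, under a length bound, a distance is already
determined by its residues modulo small numbers. This leads to a direct
reduction from Turing machines with one register, a fixed alphabet and a single
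kind of gadget. We also shorten the proofs that $2k+1$ data suffice to
synchronize a deterministic automaton with $k$ registers, and that
synchronization reduces to non-universality when there is one register.
\end{abstract}

\section{Introduction}

A word is \emph{synchronizing} for a finite automaton if the state reached after
reading it does not depend on the state in which the reading began;
see~\cite{Volkov} for a survey. The notion has been carried over to several
infinite-state models, among them weighted and timed automata~\cite{DJLMS}.

This paper concerns \emph{register automata} (RAs)~\cite{KF}. They read
\emph{data words}, in which every letter comes with a datum from an infinite
domain, and they keep finitely many data in registers for later equality tests.
Synchronization of deterministic and nondeterministic RAs (DRAs and NRAs) was
studied by Babari, Quaas and Shirmohammadi~\cite{BQS} and, in a full version
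with simplified constructions, by Quaas and Shirmohammadi~\cite{QS}. The
existence of a synchronizing data word is $\pspace$-complete for DRAs,
undecidable for NRAs, and $\ackermann$-complete for NRAs with one register. Their
most involved construction shows that the \emph{length-bounded} problem for NRAs
is $\nexptime$-complete. We refer to this result as the main theorem.

The simplest earlier proof that we know of is the one in~\cite{QS}. It encodes a
$2^n$-step computation of a Turing machine by $2^n$ copies of that computation,
with a mark that advances by one tape cell from copy to copy. About a dozen kinds
of component automata check the encoding. They rely on five binary counters,
whose control letters are interleaved with the computation.

\emph{Contribution.}
We prove the main theorem (Theorem~\ref{thm:main}) without copies, marks or
binary counters. The computation is written once, and the data repeat with a
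period~$K$ that exceeds the length of a configuration by one. The automaton does
only one thing: it picks a position and runs a finite automaton up to the next
occurrence of the same datum. One finite automaton checks the input, one checks a
step of the machine, and the others are cycles that compare the distance
travelled with~$K$ modulo small numbers. On arbitrary words the cycles can be
fooled, but a word that fools them is longer than the length bound. The proof
consists of Section~\ref{sec:bounded} and the two lemmas of
Section~\ref{sec:prelim}, and it assumes no earlier result about RAs.

Sections~\ref{sec:dra} and~\ref{sec:nra}, on which the main theorem does not
depend, treat the unbounded problem. For DRAs, one renaming argument replaces
the two inductions of~\cite{QS}, and the phase that first shrinks the set of
configurations to a finite set disappears. For NRAs with one register, a direct
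simulation replaces the encoding of successor sets and the seven families of
automata that check it. These two sections use the same published results on
emptiness and universality as~\cite{QS}. We do not revisit the examples
in~\cite{QS} of automata that need many data to synchronize.

Several ingredients are borrowed. Automata that accept all faulty computations,
and unions of short cycles that count modulo a large number, go back to Meyer and
Stockmeyer~\cite{MS,SM}. The Chinese remainder theorem also appears in the
$\nexptime$-hardness proof of Gawrychowski et al.~\cite{GLRSS} for a different
universality problem, on finite automata. Equal data link tape cells in~\cite{QS}
and, together with binary addresses, in work of Lazi\'c~\cite{Lazic}. The
reduction from non-universality to synchronization is that of~\cite{DJLMS,QS},
and renaming data into a small set is a technique of~\cite{KF}. What is new in
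the proof of the main theorem is to let the length bound make the modular tests
exact, and the encoding that this permits.

\section{Preliminaries}\label{sec:prelim}

{\bf Data words and register automata.}
We use the model of~\cite{QS}. Let $D$ be an infinite set of data. A \emph{data
word} over a finite alphabet~$\Sigma$ is a word $w=(a_1,d_1)\cdots(a_h,d_h)$ over
$\Sigma\times D$. We write $\abs{w}=h$ and $\data(w)=\{d_1,\dots,d_h\}$, and we
call $w$ an \emph{$X$-word} if $\data(w)\subseteq X$.

An RA $\R=\langle L,R,\Sigma,T\rangle$ has a finite set $L$ of locations, a set
$R$ of $k\geq1$ registers, and a finite set $T$ of transitions
$(\ell,a,\phi,\up,\ell')$. The \emph{guard} $\phi$ is a Boolean combination of
tests ${=}r$ with $r\in R$, and $\up\subseteq R$. A \emph{configuration} is a
pair $(\ell,\nu)\in L\times D^k$. From there the transition can be fired on input
$(a,d)$ if $\phi$ holds when each ${=}r$ is read as $d=\nu(r)$. It leads
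to~$\ell'$ and \emph{updates} the registers in $\up$ to~$d$. For a set $S$ of
configurations, $\post(S,w)$ is the set of configurations in which the runs
on~$w$ from~$S$ end. All RAs are \emph{complete}: each configuration has at least
one successor on each input. In a DRA it has exactly one, and NRAs are
unrestricted. We write $k$-DRA and $k$-NRA to indicate the number of registers.
DFA stands for complete deterministic finite automaton.

Permutations of $D$ act on data words and on configurations. As guards test only
equality, they map runs to runs.

\medskip\noindent
{\bf Synchronizing data words.}
A nonempty data word $w$ is \emph{synchronizing} if $\post(L\times D^k,w)$ is a
singleton. The \emph{synchronization problem} asks whether a given RA has such a
word. In the \emph{length-bounded} version a number $N$ is also given, in binary,
and $\abs{w}\leq N$ is required. Finitely many configurations suffice to test a
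word.

\begin{lemma}\label{lem:finite}
Let $X\subseteq Y\subseteq D$ with $\abs{Y\setminus X}=2k$. A nonempty $X$-word
$w$ is synchronizing if, and only if, $\post(L\times Y^k,w)$ is a singleton.
\end{lemma}
\begin{proof}
Suppose that $\post(L\times Y^k,w)$ is a singleton. Any two configurations $q,q'$
hold at most $2k$ data, so some permutation that fixes $X$ pointwise, and hence
fixes~$w$, moves both into $L\times Y^k$. Thus $\post(\{q,q'\},w)$ is a singleton
for all $q,q'$. By completeness, $w$ is synchronizing. The converse is immediate.
\end{proof}

\noindent
{\bf Universality.}
An RA with an initial location $\init$ and a set of accepting locations
\emph{accepts} $w$ if some run on $w$ leads from $\{\init\}\times D^k$ to an
accepting location, and \emph{rejects} $w$ otherwise. It is \emph{universal} if it
rejects no data word. The \emph{length-bounded universality problem} asks whether
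it rejects no data word of length at most~$N$, again with $N$ in binary. We call
the RA \emph{initialized} if the transitions leaving $\init$ are unguarded and
update all registers. An accepted word then has an accepting run from every
configuration in $\{\init\}\times D^k$.

\begin{lemma}[after \cite{DJLMS,QS}]\label{lem:reset}
From an initialized RA $\R$ one can construct in logarithmic space an RA $\Rsyn$
with the same registers and two more letters, deterministic if $\R$ is, with the
following property. For all $N$, the RA $\R$ rejects a word of length at most~$N$
if, and only if, $\Rsyn$ has a synchronizing word of length at most $N+2$.
\end{lemma}
\begin{proof}
Add locations $\lreset,\synch$, letters $\star,\$$, and the following
transitions, all of which are unguarded and update all registers.
\begin{itemize}
\item $\synch$ loops on every letter, and $\lreset$ loops on every letter
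but~$\star$.
\item $\star$ leads from every location other than $\synch$ to $\init$.
\item $\$$ leads from the accepting locations of $\R$ to $\lreset$, and from the
other locations of $\R$ to $\synch$.
\end{itemize}
If $\R$ rejects $w$, then $(\star,d)\,w\,(\$,d)$ is synchronizing for any
datum~$d$.

Conversely, we show that every synchronizing word $v$ has a factor
$(\star,d)\,w\,(\$,d')$ in which $w$ is a data word over $\Sigma$ rejected
by~$\R$. Suppose not. Then there is a run on $v$ from $\lreset$ that follows an
accepting run of $\R$ whenever it reads a data word over $\Sigma$ enclosed by
$\star$ and~$\$$. This run reads each $\$$ in $\lreset$ or in an accepting
location, so it never enters $\synch$. But runs from $\synch$ stay there, a
contradiction.
\end{proof}

\section{Synchronizing DRAs}\label{sec:dra}

In this section we show that the classical method of merging two states at a
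time~\cite{Volkov} applies to DRAs directly. A word $v$ \emph{merges} two
configurations $q,q'$ if $\post(\{q,q'\},v)$ is a singleton.

\begin{lemma}\label{lem:dra}
Let $\R$ be a $k$-DRA, and let $X\subseteq Y\subseteq D$ with $\abs{X}=2k+1$ and
$\abs{Y}=4k+1$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\R$ has a synchronizing word;
\item[(b)] any two configurations in $L\times Y^k$ are merged by an $X$-word;
\item[(c)] $\R$ has a synchronizing $X$-word.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a)$\Rightarrow$(b), take two configurations and rename the data of a
synchronizing word so that it contains no datum held by either. The word remains
synchronizing, and the following claim applies.

\smallskip\noindent{\bf Claim.}
If $v$ merges $q,q'$, and every datum of $v$ held by $q$ or $q'$ lies in~$X$,
then some $X$-word merges $q,q'$.

\smallskip\noindent{\bf Proof of Claim.}
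We use induction on $\abs{v}$, the empty word being trivial. Let $v=(a,d)\,v'$.
If $d\notin X$, then $q$ and $q'$ do not hold~$d$. Since $\abs{X}>2k$, there is
also an $x\in X$ that they do not hold. Exchanging $d$ and $x$ fixes $q$ and $q'$,
so making this exchange throughout $v$ preserves both hypotheses. We may
therefore assume $d\in X$. The successors of $q,q'$ on $(a,d)$ hold no new datum
except possibly~$d$, so the induction hypothesis applies to them and~$v'$. Prefix
the resulting $X$-word with $(a,d)$. This proves the claim.

\smallskip
For (b)$\Rightarrow$(c), note that $X$-words map the finite set $L\times Y^k$ into
itself. While its image under the word built so far has two distinct elements,
append an $X$-word that merges them. By determinism the image shrinks each time.
When it is a singleton, the word is synchronizing by Lemma~\ref{lem:finite}.
Finally, (c)$\Rightarrow$(a) is trivial.
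\end{proof}

\begin{theorem}[\cite{BQS,QS}]
The synchronization problem is $\pspace$-complete for DRAs and
$\nlogspace$-complete for $1$-DRAs.
\end{theorem}
\begin{proof}
To test (b), go through all pairs and guess a merging word for each, one input at
a time. A pair occupies $O(\log\abs{L}+k\log(4k+1))$ bits, which gives both upper
bounds. Non-emptiness is $\pspace$-hard for initialized DRAs
\cite[Section~5]{DL}. It is $\nlogspace$-hard for DFAs, which are $1$-DRAs that
always update and never test their register. Complementing the set of accepting
locations turns non-emptiness into non-universality, and Lemma~\ref{lem:reset}
gives both lower bounds.
\end{proof}

\section{Synchronizing NRAs}\label{sec:nra}

Lemma~\ref{lem:reset} reduces non-universality to synchronization. In this
section we give the converse reduction for one register. As in~\cite{QS}, a word
that repeats a single datum serves to erase the unknown initial content of the
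register.

\begin{lemma}\label{lem:converse}
For $1$-NRAs, synchronization reduces in polynomial time to non-universality.
\end{lemma}
\begin{proof}
We claim that a $1$-NRA $\R$ has a synchronizing word if, and only if, there are
a datum~$x$, a data word~$w$ and a configuration $(\ell,y)$ such that
\begin{equation}\label{eq:fresh}
x\notin\data(w)\cup\{y\}
\qquad\text{and}\qquad
\post(L\times\{x\},w)=\{(\ell,y)\}.
\end{equation}
A synchronizing word $w$ satisfies~\eqref{eq:fresh} with any fresh~$x$.
Conversely, assume~\eqref{eq:fresh}, and let $u$ be $w$ with every datum replaced
by~$x$. Suppose that a run on $u$ ends with a datum other than $x$ in the
register. Then it makes no update, and at each step the input datum differs from
the register. The same transitions therefore form a run on $w$ that holds $x$
throughout, contradicting $y\neq x$. Hence
$\post(L\times D,u)\subseteq L\times\{x\}$, and $uw$ is synchronizing.

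Now build an initialized $1$-NRA over the disjoint union
$\Sigma\cup L\cup\{\star\}$. It stores the first datum and accepts in each of
three cases:
\begin{itemize}
\item the input is not of the form $(\star,x)\,w\,(\ell,y)$ with $w$ over
$\Sigma$ and $\ell\in L$;
\item the first datum occurs again;
\item after jumping to an arbitrary location of $\R$ and simulating $\R$ on~$w$,
it finds on reading $(\ell,y)$ that its location is not $\ell$ or its register
does not hold~$y$.
\end{itemize}
It has $\abs{L}+O(1)$ locations, and it rejects exactly the words
$(\star,x)\,w\,(\ell,y)$ that satisfy~\eqref{eq:fresh}.
\end{proof}

Universality of initialized NRAs is undecidable~\cite{NSV,DL}, and with one
register it is $\ackermann$-complete~\cite{DL,FFSS}. Lemmas~\ref{lem:reset}
and~\ref{lem:converse} transfer these results.

\begin{theorem}[\cite{BQS,QS}]
The synchronization problem is undecidable for NRAs and $\ackermann$-complete for
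$1$-NRAs.
\end{theorem}

\section{Length-bounded synchronization of NRAs}\label{sec:bounded}

We come to the main theorem.

\begin{theorem}[\cite{BQS,QS}]\label{thm:main}
For NRAs, length-bounded synchronization is $\nexptime$-complete and
length-bounded universality is co-$\nexptime$-complete. Both lower bounds hold
for $1$-NRAs.
\end{theorem}

All the counting in the proof is done by the following Chebyshev-type fact. We
include its well-known proof by the method of Gelfond and Schnirelman;
see~\cite{Nair}.

\begin{lemma}\label{lem:mod}
Two numbers in $\{1,\dots,4^n\}$ that are congruent modulo every
$p\in\{1,\dots,2n+1\}$ are equal.
\end{lemma}
\begin{proof}
Their difference is a multiple of $\Lambda=\operatorname{lcm}(1,\dots,2n+1)$. The
number
\[
\int_0^1 z^n(1-z)^n\,dz=\sum_{j=0}^{n}\binom{n}{j}\frac{(-1)^j}{n+j+1}
\]
is a positive integer multiple of $1/\Lambda$ and is at most $4^{-n}$. Hence
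$\Lambda\geq4^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bounds, fix sets $X\subseteq Y$ of $N$ and $N+2k$ data. Up to
renaming, every data word $w$ of length at most $N$ is an $X$-word. Guess such a
word. The set $L\times Y^k$ has exponential size and is closed under $X$-words, so
the condition of Lemma~\ref{lem:finite} can be tested in exponential time. So can
rejection of~$w$, since every initial valuation can be renamed into $Y^k$ without
changing~$w$.

For the lower bounds, fix a nondeterministic Turing machine $\tm$ that runs in
exponential time. Given an input $x$, we construct in polynomial time an
initialized $1$-NRA $\R$ and a number $N$ such that
\begin{equation}\label{eq:goal}
\tm\text{ accepts }x
\quad\Longleftrightarrow\quad
\R\text{ rejects a data word of length at most }N.
\end{equation}
Together with Lemma~\ref{lem:reset}, this proves both lower bounds.

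\medskip\noindent{\bf Computations as words.}
This step is the textbook encoding. We assume that $\tm$ has one tape, with
alphabet $\Gamma$ and blank~$\square$, that every instruction moves the head, and
that the head starts on the first cell and never moves to the left of it. The
machine halts in its accepting state, which differs from the initial state~$q_0$.
Write $x=x_1\cdots x_m$, with a single blank for the empty input. Choose $n$,
polynomial in~$m$, so that $K=2^n$ satisfies $m\leq K-2$ and every computation
on~$x$ has fewer than $K-2$ steps. Put $N=K^2=4^n$.

Let $\Sigma$ consist of $\Gamma$, the instructions of~$\tm$, and two new letters
$\#$ and~$f$. Let $\Head(q,b)$ be $\{f\}$ if the state $q$ is accepting, and
otherwise the set of instructions that apply in state $q$ to the symbol~$b$. We
write a configuration of $\tm$ as a \emph{row} of $K-1$ letters: a $\#$ followed
by the first $K-2$ cells. If the state is~$q$, the scanned symbol $b$ is replaced
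by an element of $\Head(q,b)$, that is, by $f$ or by the instruction to be
executed next. When a letter $\beta$ has neighbours $\alpha$ and~$\gamma$, the
letters that can stand below it in the next row are
\[
\Next(\alpha\beta\gamma)=
\begin{cases}
\{b\} & \text{if $\beta$ is an instruction that writes $b$,}\\
\Head(q,\beta) & \text{if $\beta\in\Gamma$ and $\alpha$ moves right into state $q$,}\\
\Head(q,\beta) & \text{if $\beta\in\Gamma$ and $\gamma$ moves left into state $q$,}\\
\{\beta\} & \text{otherwise,}
\end{cases}
\]
where the first applicable case is taken. Call $a_1\cdots a_t\in\Sigma^*$ a
\emph{trace} if $t>K$, the letter $f$ occurs at position $t$ and nowhere else, and
\begin{enumerate}
\item[(T1)] $a_1\cdots a_K\in\#\,\Head(q_0,x_1)\,x_2\cdots x_m\,\square^*\,\#$;
\item[(T2)] $a_{i+K}\in\Next(a_ia_{i+1}a_{i+2})$ for $1\leq i\leq t-K$.
\end{enumerate}
Cut such a word into rows. By (T1), the first row is the initial configuration
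and the second begins with~$\#$. Position $i+K$ lies directly below position
$i+1$, so, inductively, (T2) says that each further row, as far as it is present,
is the successor of the row above. Thus the traces are exactly the accepting
computations on~$x$, written row by row and cut off after~$f$. A trace has at
most $K-2$ rows, so $t+K-1\leq N$.

\medskip\noindent{\bf The automaton.}
In a data word $(a_1,d_1)\cdots(a_h,d_h)$, the \emph{segment} of a position $i$
is the word $a_i\cdots a_j$, where $j>i$ is the next position with $d_j=d_i$. If
$d_i$ does not occur again, $i$ has no segment. Consider the regular languages
\begin{align*}
\First &= \#\,\Head(q_0,x_1)\,x_2\cdots x_m\,\square^*\,\#\,\Sigma,\\
\Step  &= \Sigma^*ff\;\cup\bigcup_{\alpha,\beta,\gamma\in\Sigma}
          \alpha\beta\gamma\,\Sigma^*\,\Next(\alpha\beta\gamma),\\
\Len_p &= \{u\in\Sigma^*\mid \abs{u}\equiv K+1 \pmod p\}
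          \qquad(1\leq p\leq 2n+1).
\end{align*}
They have DFAs with $m+O(1)$, $O(1)$ and $p$ states, respectively. We construct
$\R$ so that it rejects a data word exactly when the word is nonempty and
\begin{enumerate}
\item[(S1)] position $1$ has a segment, which lies in $\First$;
\item[(S2)] every position $i$ with $a_i\neq f$ has a segment, which lies in
$\Step$ and in every $\Len_p$.
\end{enumerate}
The locations of $\R$ are the states of these DFAs, taken disjoint, together with
$\init$, $\wait$, $\pass$ and $\fail$. All are accepting except $\wait$ and
$\pass$. To \emph{start} a DFA on input $(a,d)$ means to store $d$ and move to
the $a$-successor of the initial state of that DFA. On input $(a,d)$, the RA
behaves as follows.
\begin{itemize}
\item In $\init$ or $\wait$, it may store $d$ and move to $\wait$. If $a\neq f$,
it may instead start the DFA for $\Step$ or for some $\Len_p$. In $\init$ it may
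also start the DFA for $\First$, whatever $a$ is.
\item In a DFA state with $a$-successor $s$, it moves to $s$ without an update if
$d$ differs from the register. If $d$ equals the register, it moves to $\pass$ if
$s$ is final in the DFA, and to $\fail$ otherwise.
\item In $\pass$ or $\fail$, it stays.
\end{itemize}
The empty word is accepted in $\init$. A run on a nonempty word either stays in
$\wait$ or starts one DFA at one position. In the latter case it is non-accepting
exactly when that position has a segment and the DFA accepts the segment. So $\R$
rejects the intended words. It is complete and initialized, has $m+O(n^2)$
locations, and can be written down in polynomial time.

\begin{figure}[t]
\[
\begin{array}{l|cccc|cccc|cccc|cccc}
a_i & \# & \tau_1 & x_2 & \square & \# & b_1 & \tau_2 & \square
    & \# & b_1 & b_2 & f & f & f & f & f\\
d_i & 1&2&3&4 & 0&1&2&3 & 4&0&1&2 & 3&4&0&1
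\end{array}
\]
\caption{The data word for a computation of two steps, drawn with period $K=5$ to
save space. Instruction $\tau_j$ writes $b_j$ and moves right. The last four
positions are padding.}
\label{fig:word}
\end{figure}

\medskip\noindent{\bf Correctness.}
Suppose that $\tm$ accepts~$x$, and take a trace $a_1\cdots a_t$. Append $K-1$
further letters~$f$, name $K$ distinct data $0,\dots,K-1$, and give position $i$
the datum $i\bmod K$; see Figure~\ref{fig:word}. This data word has length at
most~$N$. The positions with $a_i\neq f$ are those with $i<t$, and each has the
segment $a_i\cdots a_{i+K}$, which lies in every $\Len_p$. The segment lies in
$\Step$ by (T2) if $i+K\leq t$, and because it ends in $ff$ if $i+K>t$. For $i=1$
it lies in $\First$ by (T1). Hence $\R$ rejects the data word.

Conversely, suppose that $\R$ rejects $(a_1,d_1)\cdots(a_h,d_h)$, where
$h\leq N$. By (S2), each position $i$ with $a_i\neq f$ has a segment whose length
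is congruent to $K+1$ modulo every $p\leq2n+1$. Both this length and $K+1$ are at
most $N=4^n$, so they are equal by Lemma~\ref{lem:mod}. The segment is therefore
$a_i\cdots a_{i+K}$.

The last position has no segment, so $a_h=f$. Let $t$ be the first position with
$a_t=f$. By (S1) we have $a_1=\#$, and hence $a_1\cdots a_{K+1}\in\First$. This
gives (T1), and also $t>K$ because $q_0$ is not accepting. For $i\leq t-K$,
neither $a_i$ nor $a_{i+K-1}$ is~$f$. So $a_i\cdots a_{i+K}$ lies in $\Step$ and
does not end in $ff$, which gives (T2). Thus $a_1\cdots a_t$ is a trace, and
$\tm$ accepts~$x$. This proves~\eqref{eq:goal}.
\end{proof}

The alphabet of $\R$ depends only on~$\tm$. Taking for $\tm$ a machine that
decides a $\nexptime$-complete language, we obtain both lower bounds over a fixed
alphabet. Reading the choices of $\R$ universally and complementing its accepting
locations also recovers the $\nexptime$-hardness of length-bounded non-emptiness
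for alternating automata with one register, noted in~\cite{QS}.

\end{document}
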